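\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}

\title[A weighted fourth order Liouville theorem]
{A short proof of the Liouville theorem for a weighted fourth order elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Liouville theorem of Guo, Wan and Wang for $\Delta(|x|^\alpha\Delta u)=|x|^lu^p$. It covers the whole subcritical range and requires only that $u\geq0$ be bounded near the origin. The proof rests on a formula for the Green function on the cylinder. It uses no other Liouville theorem, no blow-up argument and no Pohozaev identity.
\end{abstract}

\maketitle

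\section{Introduction}

This paper concerns nonnegative solutions $u\in C^4(\R^N\backslash\{0\})$ of
$$\Delta(|x|^\alpha\Delta u)=|x|^lu^p\quad\mbox{in $\R^N\backslash\{0\}$}.\leqno(P)$$
Here $N\geq3$ and $p>1$. As in the work of Guo, Wan and Wang \cite{GWW}, the weights are subject to
\begin{equation}\label{range}
4<N':=N+\alpha<2N,\qquad \tau:=l-\alpha>-4,
\end{equation}
and the critical exponent is
$$p_s:=\frac{N'+4+2\tau}{N'-4}.$$

For $\alpha=l=0$, the nonexistence of positive entire solutions with $1<p<p_s$ is due to Lin \cite{Lin}. For $\alpha=0$ and $l\neq0$, see Cowan \cite{Co} and Dai and Qin \cite{DQ}. The main result for general weights, Theorem 1.1 of \cite{GWW}, reads as follows.

\medskip
\noindent{\bf Theorem A.} {\it Let $N\geq5$, let \eqref{range} hold and let $1<p<\min\{\frac{N+4}{N-4},p_s\}$. A nonnegative solution of (P) for which $u$ and $|x|^\alpha\Delta u$ are continuous on $\R^N$ vanishes identically.}
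\medskip

The proof in \cite{GWW} starts from Lin's theorem, converts it into pointwise decay by a blow-up argument and the doubling lemma of \cite{PQS}, and ends with a Rellich--Pohozaev identity. Separate arguments reach all $1<p<p_s$ when $u$ is radial or $\alpha=2$ \cite[Theorems 1.2 and 1.3]{GWW}, and Open problem 1 of that paper asks for this range in general.

A positive answer can now be deduced from the proof of the H\'enon--Lane--Emden conjecture by OpenAI \cite{OAI} (see \cite{Le} for a polyharmonic version). One first shows that $v=-|x|^\alpha\Delta u$ is positive, as is done by an iteration in \cite[Lemma 4.3]{GWW}, and then applies \cite[Theorem 1.1]{OAI} to $(u,v)$. That theorem depends on a localized virial identity and on delicate estimates for the level sets of the two sources.

We prove the following statement directly, without using any of these results.

\begin{thm}\label{main}
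Let \eqref{range} hold and let $1<p<p_s$. If $u\in C^4(\R^N\backslash\{0\})$ is a nonnegative solution of (P) which is bounded near the origin, then $u\equiv0$.
\end{thm}

Theorem \ref{main} contains Theorem A, the other two Liouville theorems of \cite{GWW}, the answer to Open problem 1, and Lin's subcritical theorem. Nothing is assumed about $|x|^\alpha\Delta u$ at the origin, and its sign plays no role. In view of \cite{OAI}, our contribution is the proof and not the range of $p$.

We work on the cylinder $\Sigma=\R\times S^{N-1}$ with the measure $dt\,d\omega$. Put
$$\mu=\frac{N'-4}{2},\quad \nu=\frac{N-\alpha}{2},\quad \gamma=\mu\nu,\quad b=\alpha-2,\quad \kappa=\mu(p_s-p).$$
The numbers $\mu,\nu,\gamma,\kappa$ are positive under the hypotheses of Theorem \ref{main}. The usual Emden--Fowler substitution (see \cite{CM,GWW})
\begin{equation}\label{EF}
w(t,\omega)=r^\mu u(r\omega),\qquad t=\ln r,
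\end{equation}
turns (P) into
\begin{equation}\label{cyl}
Lw=e^{\kappa t}w^p\quad\mbox{in $\Sigma$},\qquad
L:=(-\partial_t^2-\Delta_{S^{N-1}}+\gamma)^2-b^2\partial_t^2.
\end{equation}
The computation is recalled in the Appendix.

When \eqref{cyl} is split into two second order equations, the terms $\pm b\,\partial_t$ destroy the symmetry $t\mapsto-t$. This is why planes are moved only for $\alpha=2$ in \cite{GWW}. The operator $L$ itself has the symmetry for every $b$, and our main observation is that its Green function decreases with $|t|$. This gives the linear estimate below. For $\lambda\in\R$ and a function $h$ on $\Sigma$, write
$$\Sigma_\lambda=(-\infty,\lambda)\times S^{N-1},\qquad h_\lambda(t,\omega)=h(2\lambda-t,\omega),\qquad h_+=\max\{h,0\}.$$

\begin{prop}\label{linear}
Let $\gamma>0$ and $b\in\R$. Let $w\in C^4(\Sigma)$, and suppose that $w$ and $f:=Lw$ belong to $L^1(\Sigma)$.

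(i) If $f\geq0$ and $f\not\equiv0$, then $w>0$ in $\Sigma$.

(ii) For every $\lambda\in\R$,
\begin{equation}\label{key}
\sup_{\Sigma_\lambda}\,(w-w_\lambda)_+\leq\gamma^{-2}\sup_{\Sigma_\lambda}\,(f-f_\lambda)_+.
\end{equation}
\end{prop}

Theorem \ref{main} then takes two steps. A test function shows that the solution $w$ of \eqref{cyl} is integrable, and \eqref{key} shows that it is nondecreasing in $t$. Hence it is zero.

The strategy has well-known precedents. Reflection in $t$ is the method of moving spheres, used for nonexistence by Reichel and Zou \cite{RZ} and in the case $\alpha=2$ of \cite{GWW}. Reflecting an integral equation goes back to Chen, Li and Ou \cite{CLO} and Li \cite{Li}. The closest argument is the method of scaling spheres \cite{DQ}, which treats $\alpha=0$ by means of the explicit Riesz kernel. The test function estimate is of the type developed by Mitidieri and Pohozaev \cite{MP}. What we add is the kernel \eqref{G}, which handles all $\alpha$ at once, and an arrangement in which the planes are moved by the intermediate value theorem alone.

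\begin{rem}
The bound $p<p_s$ is sharp when $\alpha<2$ and $l>-2$, since positive radial solutions, continuous at the origin, then exist for all $p\geq p_s$ \cite[Theorem 1.4]{BG}. Some condition at the origin is also needed. Indeed, with $\beta=\kappa/(p-1)$, the function $ce^{-\beta t}$ solves \eqref{cyl} if $c^{p-1}=(\gamma-\beta^2)^2-b^2\beta^2$, and this number is positive for $p$ close to $p_s$.
\end{rem}

Below, $C$ stands for positive constants whose values are unimportant.

\section{The Green function on the cylinder and proof of Proposition \ref{linear}}

Two textbook facts are needed. Let $Y$ denote a spherical harmonic, with $-\Delta_{S^{N-1}}Y=\Lambda Y$ and $\Lambda\geq0$. First, the heat kernel $H_\sigma(\omega,\theta)$ of $S^{N-1}$, $\sigma>0$, is smooth, positive and symmetric, and
$$\int_{S^{N-1}}H_\sigma(\omega,\theta)Y(\theta)\,d\theta=e^{-\Lambda\sigma}Y(\omega)$$
(see \cite[Chapter VI]{Ch}). In particular, it has integral $1$ in each variable. Second, a function $h\in L^1(\Sigma)$ is determined almost everywhere by the numbers
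$$\widehat h(\xi,Y)=\int_\Sigma h(t,\omega)e^{-i\xi t}Y(\omega)\,dt\,d\omega,\qquad\xi\in\R.$$
This is because the Fourier transform is injective on $L^1(\R)$ and the spherical harmonics span a dense subspace of $C(S^{N-1})$ (see \cite[Chapters I and IV]{SW}).

\medskip
\noindent{\bf Proof of Proposition \ref{linear}}

{\it Step 1. The kernel.} For $\sigma>0$ define
$$g_\sigma(t)=\frac{e^{-t^2/(4\sigma)}}{\sqrt{4\pi\sigma}},\qquad
q_\sigma(t)=\frac12\int_{-\sigma}^{\sigma}g_\sigma(t+b\rho)\,d\rho.$$
The function $q_\sigma$ is positive and even, and its integral is $\sigma$. It is also nonincreasing for $t\geq0$. Indeed, $q_\sigma=\sigma g_\sigma$ if $b=0$, and otherwise
$$q_\sigma'(t)=\frac{g_\sigma(t+|b|\sigma)-g_\sigma(t-|b|\sigma)}{2|b|}\leq0\qquad(t\geq0).$$
Its Fourier transform is
\begin{equation}\label{qhat}
\int_\R q_\sigma(t)e^{-i\xi t}\,dt
=\frac{e^{-\sigma\xi^2}}{2}\int_{-\sigma}^\sigma e^{ib\xi\rho}\,d\rho
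=e^{-\sigma\xi^2}\,\frac{\sin(b\xi\sigma)}{b\xi},
\end{equation}
where the last quotient means $\sigma$ if $b\xi=0$. Now set
\begin{equation}\label{G}
G(t,\omega,\theta)=\int_0^\infty e^{-\gamma\sigma}q_\sigma(t)H_\sigma(\omega,\theta)\,d\sigma\in(0,\infty].
\end{equation}
Then $G$ is symmetric in $(\omega,\theta)$, even in $t$ and nonincreasing in $|t|$. For every $\omega$,
\begin{equation}\label{mass}
\int_\Sigma G(t,\omega,\theta)\,dt\,d\theta=\int_0^\infty\sigma e^{-\gamma\sigma}\,d\sigma=\gamma^{-2}.
\end{equation}

{\it Step 2. The representation.} We claim that
\begin{equation}\label{rep}
w(t,\omega)=\int_\Sigma G(t-s,\omega,\theta)f(s,\theta)\,ds\,d\theta\qquad\mbox{a.e. in $\Sigma$}.
\end{equation}
Call the right-hand side $W$. By \eqref{mass}, the integral converges absolutely almost everywhere and $W\in L^1(\Sigma)$. Fix $\xi$ and $Y$, and let $a=\xi^2+\Lambda+\gamma>0$. Fubini's theorem and \eqref{qhat} give
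$$\widehat W(\xi,Y)=\widehat f(\xi,Y)\int_0^\infty e^{-a\sigma}\,\frac{\sin(b\xi\sigma)}{b\xi}\,d\sigma
=\frac{\widehat f(\xi,Y)}{a^2+b^2\xi^2}.$$
On the other hand, $L$ is formally self-adjoint and $L(e^{-i\xi t}Y)=(a^2+b^2\xi^2)e^{-i\xi t}Y$. Test $Lw=f$ with $\chi(t/R)e^{-i\xi t}Y(\omega)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, and let $R\to\infty$. Since $w,f\in L^1(\Sigma)$, dominated convergence yields
$$(a^2+b^2\xi^2)\,\widehat w(\xi,Y)=\widehat f(\xi,Y).$$
Thus $\widehat w=\widehat W$, which proves \eqref{rep}.

{\it Step 3. Conclusion.} Suppose that $f\geq0$ and $f\not\equiv0$. Keeping only $1\leq\sigma\leq2$ in \eqref{G}, we see from \eqref{rep} that $w$ lies above a continuous positive function almost everywhere, and hence everywhere. This proves (i).

For (ii), split the integral in \eqref{rep} at $s=\lambda$ and reflect the part $s>\lambda$. Since $G$ is even in $t$, for almost every $(t,\omega)\in\Sigma_\lambda$ we get
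$$(w-w_\lambda)(t,\omega)=\int_{\Sigma_\lambda}\big[G(t-s,\omega,\theta)-G(2\lambda-t-s,\omega,\theta)\big](f-f_\lambda)(s,\theta)\,ds\,d\theta.$$
For $s,t<\lambda$ we have $|t-s|\leq2\lambda-t-s$, so the bracket lies between $0$ and $G(t-s,\omega,\theta)$. Now \eqref{key} follows from \eqref{mass} and the continuity of $w$. \qed

\section{The Liouville type result: Proof of Theorem \ref{main}}

Let $u$ be as in Theorem \ref{main}, define $w$ by \eqref{EF}, and put $f=Lw=e^{\kappa t}w^p$. Since $u$ is bounded near the origin,
\begin{equation}\label{left}
0\leq w\leq Ce^{\mu t}\qquad\mbox{for $t\leq0$}.
\end{equation}

\begin{lem}\label{L1}
The functions $w$ and $f$ belong to $L^1(\Sigma)$.
\end{lem}

\noindent{\bf Proof.} By \eqref{left}, only the region $t\geq0$ needs attention. Fix an integer $k\geq4p/(p-1)$ and let $\phi_j(t)=(1-(t-j)^2)_+^k$ for $j=0,1,2,\ldots$. Then $\phi_j\in C_c^4(\R)$. Because $k-4\geq k/p$, we have $|L\phi_j|\leq C\phi_j^{1/p}$. Integration by parts and H\"older's inequality on $\{|t-j|\leq1\}$ give
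$$\int_\Sigma f\phi_j=\int_\Sigma wL\phi_j\leq C\int_\Sigma w\phi_j^{1/p}
\leq Ce^{-\kappa j/p}\Big(\int_\Sigma f\phi_j\Big)^{1/p},$$
with constants independent of $j$. Comparing the two ends, we find $\int_\Sigma f\phi_j\leq Ce^{-\kappa j/(p-1)}$. The last inequality of the chain then gives the same bound for $\int_\Sigma w\phi_j^{1/p}$. Since $\kappa>0$ and $\phi_j\geq(3/4)^k$ for $|t-j|\leq1/2$, the lemma follows by summing over $j$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

Suppose that $u\not\equiv0$. By Lemma \ref{L1}, Proposition \ref{linear} applies, and so $w>0$ in $\Sigma$. We shall prove that
\begin{equation}\label{goal}
w\leq w_\lambda\quad\mbox{in $\Sigma_\lambda$}
\end{equation}
for every $\lambda\in\R$. Using \eqref{left}, fix $T$ such that $pe^{\kappa t}w^{p-1}\leq\gamma^2/2$ for $t\leq T$.

{\it Step 1. If $f\leq f_\lambda$ wherever $T<t<\lambda$, then \eqref{goal} holds.}

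Let $D=\sup_{\Sigma_\lambda}(w-w_\lambda)_+$, which is finite by \eqref{left}. In $\Sigma_\lambda$ we have $f_\lambda\geq e^{\kappa t}w_\lambda^p$, because $\kappa>0$. Hence, at the points of $\Sigma_\lambda$ with $t\leq T$,
$$f-f_\lambda\leq e^{\kappa t}(w^p-w_\lambda^p)\leq pe^{\kappa t}w^{p-1}(w-w_\lambda)_+\leq\frac{\gamma^2}{2}D.$$
At the other points of $\Sigma_\lambda$ we have $f-f_\lambda\leq0$ by assumption. So \eqref{key} gives $D\leq D/2$, that is, $D=0$.

In particular, \eqref{goal} holds for all $\lambda\leq T$, where the assumption is vacuous.

{\it Step 2. Inequality \eqref{goal} holds for all $\lambda\geq T$.}

Consider the slope
$$Q(\lambda,t,\omega):=\int_0^1(\partial_t\ln w)\big(t+2\rho(\lambda-t),\omega\big)\,d\rho,$$
which equals $(\ln w_\lambda-\ln w)/(2(\lambda-t))$ when $t<\lambda$. It is continuous in all its variables, so
$$m(\lambda):=\min\{Q(\lambda,t,\omega):\ T\leq t\leq\lambda,\ \omega\in S^{N-1}\}$$
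is continuous on $[T,\infty)$. If \eqref{goal} holds for some $\lambda\geq T$, then $Q(\lambda,\cdot,\cdot)\geq0$ on $\overline{\Sigma_\lambda}$, and therefore $m(\lambda)\geq0$. In particular, $m(T)\geq0$.

For $T<t<\lambda$ we have
$$\ln f_\lambda-\ln f=2(\lambda-t)(\kappa+pQ)\geq2(\lambda-t)\big(\kappa+p\,m(\lambda)\big).$$
Together with Step 1, this shows that
$$m(\lambda)\geq-\kappa/p\quad\Longrightarrow\quad\eqref{goal}\quad\Longrightarrow\quad m(\lambda)\geq0.$$
Thus $m$ takes no value in $(-\kappa/p,0)$. As $m(T)\geq0$, the intermediate value theorem gives $m\geq0$ on $[T,\infty)$. The first implication now yields \eqref{goal} for all $\lambda\geq T$.

Finally, for $t_1<t_2$, the choice $\lambda=(t_1+t_2)/2$ in \eqref{goal} gives $w(t_1,\omega)\leq w(t_2,\omega)$. So $w$ is positive and nondecreasing in $t$, which contradicts $w\in L^1(\Sigma)$. \qed

\section{Appendix}

We verify \eqref{cyl}. Write $A=-\partial_t^2-\Delta_{S^{N-1}}+\gamma$, and note that $\mu+\nu=N-2$ and $\mu-\nu=b$. From $\Delta=r^{-2}[\partial_t(\partial_t+N-2)+\Delta_{S^{N-1}}]$ we obtain, for $h\in C^2(\Sigma)$,
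$$-\Delta(r^{-\mu}h)=-r^{-\mu-2}\big[(\partial_t-\mu)(\partial_t+\nu)+\Delta_{S^{N-1}}\big]h=r^{-\mu-2}(A+b\,\partial_t)h.$$
Exchanging $\mu$ and $\nu$ gives
$$-\Delta(r^{-\nu}h)=r^{-\nu-2}(A-b\,\partial_t)h.$$
Since $u=r^{-\mu}w$ and $\alpha-\mu-2=-\nu$, the first formula yields $-|x|^\alpha\Delta u=r^{-\nu}(A+b\,\partial_t)w$. The second then yields
$$\Delta(|x|^\alpha\Delta u)=r^{-\nu-2}(A-b\,\partial_t)(A+b\,\partial_t)w=r^{-\nu-2}Lw.$$
Hence (P) reads $Lw=r^{l+\nu+2-p\mu}w^p$. This is \eqref{cyl}, because $l+\nu+2=\mu+4+\tau=\mu p_s$.

\end{document}
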